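\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ot}{\otimes}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\qp}[1]{\|#1\|_{q\to p}}
\newcommand{\pot}[1]{\|#1\|_{q\to p}^{(pot)}}

\title{Potential output purity for all Schatten indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $q\to p$ potential output purity of a completely positive map
is at most its $t\to t$ norm, for every $t$ between $q$ and $p$. Potential
purity is shown to equal ordinary purity for all entanglement breaking maps and
all Hadamard maps at every $q,p$, and for depolarizing channels of every
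dimension when $q\le 2\le p$. In the other direction, for every $q<p$ the ratio
of the two quantities is unbounded on quantum channels. These results settle two
questions of King. As an application, hypercontractivity of unital channels
fails to tensorize for every $1<q<p<\infty$.
\end{abstract}

\section{Introduction}
An entangled input can make the output of a product channel purer than any
product input does. This effect is measured by the failure of the identity
\begin{equation}\label{mult}
\qp{\Phi\ot\Omega}=\qp{\Phi}\,\qp{\Omega}
\end{equation}
for completely positive maps $\Phi$ and $\Omega$. At $q=1$ this is the
additivity problem for minimal output Renyi entropy, and there are
counterexamples for all $p>1$ \cite{HW,ASW}; see \cite{LLNW,GYZ} for recent
developments. For $q\ge p$ the identity always holds \cite{DJKR}. The remaining
range $1<q<p$ is the one relevant to hypercontractivity. It is less well
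understood, because the optimal inputs are in general mixed.

\medskip
Adapting the potential capacities of Winter and Yang \cite{WY}, King
\cite{King17} introduced the potential output purity of $\Phi$, which records
the largest violation of (\ref{mult}) over all partners $\Omega$. He gave two
upper bounds for it. He also proved (\ref{mult}) when $\Phi$ is CQ or QC, and
when $\Phi$ is a Hadamard map and $q\le2\le p$. He asked whether (\ref{mult})
holds for every entanglement breaking $\Phi$, and suggested that violations
should occur for all $q>1$. We answer both questions affirmatively and
strengthen each of his four theorems. We also treat the depolarizing channel,
which was his main application.

\medskip
Section \ref{s2} fixes notation, and Section \ref{s3} states the results and
compares them with earlier work. The proofs occupy Sections \ref{s4} to
\ref{s7}. Section \ref{s8} lists what remains open.

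\section{Notation and definitions}\label{s2}
\subsection{Notation}
Let $\M_d$ be the complex $d\times d$ matrices, $\|\cdot\|_p$ the Schatten norm
for $1\le p\le\infty$, and $p'$ the conjugate index. For a linear map
$\Phi:\M_d\to\M_{d'}$ put $\qp{\Phi}=\sup_{A\neq0}\|\Phi(A)\|_p/\|A\|_q$, and
write $\Phi^*$ for the adjoint. When $\Phi$ is completely positive (CP) the
supremum is attained on positive matrices \cite{Wat,Au05}, so that
\begin{equation}\label{dual}
\qp{\Phi}=\max\{\tr B\,\Phi(A)\;:\;A,B\ge0,\ \|A\|_q=\|B\|_{p'}=1\}.
\end{equation}
A matrix in $\M_d\ot\M_n$ is written in blocks as
$A=\sum_{i,j}\kb ij\ot A_{ij}$, and $\tr_1,\tr_2$ are the partial traces over
the two factors. The Choi matrix is
$X_\Phi=\sum_{i,j}\kb ij\ot\Phi(\kb ij)$.

\medskip
We consider three families of maps. The map $\Phi$ is \emph{entanglement
breaking} (EB) if
\begin{equation}\label{EB}
\Phi(A)=\sum_k\tr(X_kA)\,R_k,\qquad X_k,R_k\ge0 .
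\end{equation}
The CQ and QC maps are the cases $X_k=\kb kk$ and $R_k=\kb kk$. As in
\cite{King17}, a \emph{Hadamard map} is the entrywise product
$H_C(A)=(c_{ij}a_{ij})$ with a matrix $C\ge0$. The \emph{depolarizing channel}
on $\M_d$, $d\ge2$, is
\[
\Delta_\lambda(A)=\lambda A+\frac{1-\lambda}{d}\,\tr(A)\,I,
\qquad -\frac1{d^2-1}\le\lambda\le1 .
\]

On $\M_D$ we also use $\tau=D^{-1}\tr$ and the normalized norms
$\|A\|_{p,\tau}=D^{-1/p}\|A\|_p$. The induced norm of a map is
$\|\Theta\|_{q\to p,\tau}=D^{1/q-1/p}\qp\Theta$. A unital channel is
\emph{$(q,p)$-hypercontractive} if this number equals $1$.

\subsection{Potential output purity}
King's quantity is
\[
\pot\Phi=\sup_{\Omega}\frac{\qp{\Phi\ot\Omega}}{\qp\Omega},
\]
with $\Omega$ ranging over nonzero CP maps between matrix algebras of any size.
Product inputs give $\pot\Phi\ge\qp\Phi$. Equality means that (\ref{mult}) holds
for every $\Omega$, and it implies $\qp{\Phi^{\ot n}}=\qp\Phi^n$ for all $n$.

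For fixed $\Phi$ and $\Omega$ the norms involved are continuous in $1/q$ and
$1/p$. When proving an upper bound on $\qp{\Phi\ot\Omega}$ we may therefore
omit endpoint values of the indices, and take $A,B>0$ in (\ref{dual}).

\section{Results}\label{s3}
We begin with a bound valid for all maps.

\begin{thm}\label{T1}
For every CP map $\Phi$ and all $1\le q\le p\le\infty$,
\[
\pot\Phi\le\min_{q\le t\le p}\|\Phi\|_{t\to t}.
\]
\end{thm}

\noindent\emph{Remarks:} Theorem 2 of \cite{King17} gives the choice $t=p$ under
the restriction $q\le2\le p$. Theorem 1 of \cite{King17} gives the bound
$\alpha(q,p)\|X_\Phi\|_2$, where $\alpha$ is $1$, $d^{1-2/q}$ or
$(d')^{2/p-1}$ according as $q\le2\le p$, $2<q<p$ or $q<p<2$. Taking $t=2$, $q$
or $p$ in these three cases, and comparing the $t$-norm with the $2$-norm, we
get
\[
\pot\Phi\le\sqrt{\alpha(q,p)}\;\|\Phi\|_{2\to2}.
\]
Since $\|\Phi\|_{2\to2}$ is the operator norm of $\Phi$ on Hilbert--Schmidt
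space and $\|X_\Phi\|_2$ is its Hilbert--Schmidt norm, both factors are improved.

\medskip
The next three theorems give classes of maps with no gap.

\begin{thm}\label{T2}
$\pot{H_C}=\qp{H_C}$ for every Hadamard map and all $1\le q,p\le\infty$.
\end{thm}

\begin{thm}\label{T3}
$\pot{\Phi}=\qp{\Phi}$ for every EB map and all $1\le q,p\le\infty$.
\end{thm}

\noindent\emph{Remarks:} Theorem \ref{T2} removes the condition $q\le2\le p$
from \cite[Theorem 4]{King17}. It includes the identity map, for which the cases
$q=1$ and $q\le2\le p$ are in \cite{AHW} and \cite{Wat}. Theorem \ref{T3}
answers the question raised in the last section of \cite{King17}. For $q<p$ it
was known at $q=1$ \cite{KingEB}, for certain EB maps at $q=2$ \cite{King13},
and for CQ and QC maps \cite{King17}.

\begin{thm}\label{T4}
$\pot{\Delta_\lambda}=\qp{\Delta_\lambda}$ for every depolarizing channel in
every dimension, and all $1\le q\le2\le p\le\infty$. If $\lambda\ge0$, the
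common value is attained on an input $yI+s\kb11$ with $y,s\ge0$.
\end{thm}

\noindent\emph{Remarks:} this was known for $q=1$ \cite{KingDep}, for $d=2$
\cite{KingHC}, and for $q=2$ with $p$ an even integer \cite{KNR}. Dong, Gao, Ou,
Yao and Zhou \cite{DGOYZ} recently tensorized the $2\to p$ hypercontractive
inequality for integer $p$, and asked for the optimal parameters when $d\ge3$.
Fang \cite{Fang} tensorized the full $2\to3$ norm, and proved that the
logarithmic Sobolev constant of $\Delta_\lambda^{\ot n}$ does not depend on $n$.

Theorem \ref{T4} determines $\qp{\Delta_\lambda^{\ot n}}$ for all real
$q\le2\le p$. For $\lambda\ge0$ it reduces the problem to the two-point space
with masses $1/d$ and $1-1/d$, whose $2\to p$ hypercontractivity constant was
found by Oleszkiewicz \cite{Ol}. Thus for $d\ge3$, $2<p<\infty$, $\lambda\ge0$
and any $n$, the channel $\Delta_\lambda^{\ot n}$ is $(2,p)$-hypercontractive
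exactly when
\[
\lambda^2\le\frac{(d-1)^{2/p}-1}{(d-1)-(d-1)^{2/p-1}} .
\]
Fang's logarithmic Sobolev constant is the infinitesimal form of this statement
at $p=2$.

\medskip
The last two results show that some restriction on $\Phi$ is needed at every
$q<p$.

\begin{thm}\label{T5}
Let $1\le q<p\le\infty$. For every $k\ge1$ there is a channel $\Phi$ with $k$
Kraus operators such that
\[
\qp{\Phi\ot\Phi}\ge10^{-5}\,k^{1/q-1/p}\,\qp\Phi^2 .
\]
In particular $\pot\Phi/\qp\Phi$ is unbounded, and (\ref{mult}) holds for all
channels if and only if $q\ge p$.
\end{thm}

\begin{thm}\label{T6}
Let $1<q<p<\infty$ and $L>1$. There is a unital channel $\Theta$ with
$\|\Theta\|_{q\to p,\tau}=1$ and $\|\Theta\ot\Theta\|_{q\to p,\tau}\ge L$.
\end{thm}

\noindent\emph{Remarks:} at $q=1$, violations of this order are due to Hayden
and Winter \cite{HW}, and continuity extends a given violation to $q$ near $1$
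\cite{King17}. We know of no earlier result covering all $q<p$. The converse
implication in Theorem \ref{T5} is the theorem of \cite{DJKR}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s4}
\subsection{The identity map}
\begin{lemma}\label{Lid}
If $\Omega$ is CP and $1<q\le p<\infty$, then $\qp{\id_d\ot\Omega}=\qp\Omega$.
\end{lemma}

We pass to the conjugate channel, as is often done at $q=1$ \cite{KMNR}, and
then use a joint convexity property. Put $\theta=1/q'$. For $\omega\ge0$ on
$\C^r\ot\C^{dn}$ and $\sigma>0$ on $\C^{dn}$ define
\[
Q(\omega,\sigma)=\tr\big[(I\ot\sigma^{-\theta/2})\,\omega\,
(I\ot\sigma^{-\theta/2})\big]^p .
\]
The function $Q$ is jointly convex. This is a known property of the
$\alpha$-$z$ Renyi quantities (see \cite{Zh}), and we recall the argument of
Frank and Lieb \cite{FL}. Young's inequality gives
\[
Q(\omega,\sigma)=\sup_{H\ge0}\Big\{p\tr H\omega-(p-1)
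\tr\big[H^{1/2}(I\ot\sigma)^\theta H^{1/2}\big]^{p'}\Big\}.
\]
By \cite[Theorem 1.1]{CL}, the function $S\mapsto\tr(K^*S^\theta K)^\gamma$ is
concave on positive matrices when $0<\theta\le1$ and $1\le\gamma\le1/\theta$.
This applies with $\gamma=p'$, because $q\le p$. So $Q$ is a supremum of convex
functions.

\medskip
Now let $\Omega(M)=\sum_{k=1}^rK_kMK_k^*$ act on $\M_n$. For a linear map
$x:\C^{dn}\to\C^n$ put
\[
\Gamma(x)=\sum_{k,l}\kb kl\ot x^*K_k^*K_l\,x .
\]
If $Z$ is the block row $(K_1x,\dots,K_rx)$, then $\Gamma(x)=Z^*Z$ and
$\Omega(xx^*)=ZZ^*$. Hence $\|\Gamma(x)\|_p=\|\Omega(xx^*)\|_p$. The same
reasoning with the Kraus operators $I\ot K_k$ gives
\begin{equation}\label{conj}
\|(\id_d\ot\Omega)(A)\|_p=\Big\|\sum_i\Gamma(x_i)\Big\|_p,
\qquad x_i=(\langle i|\ot I)A^{1/2}.
\end{equation}
Let $A>0$ with $\|A\|_q=1$, and set
\[
\rho=A^q,\qquad \mu_i=\tr\rho_{ii},\qquad
y_i=\mu_i^{-1/2}(\langle i|\ot I)\rho^{1/2}.
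\]
Then $\sum_i\mu_i=1$, $\tr y_iy_i^*=1$ and $\sum_i\mu_iy_i^*y_i=\rho$. Also
$x_i=\mu_i^{1/2}y_i\rho^{-\theta/2}$, so the $p$-th power of (\ref{conj}) is
$Q(\sum_i\mu_i\Gamma(y_i),\rho)$. For $\epsilon>0$, convexity gives
\[
Q\Big(\sum_i\mu_i\Gamma(y_i),\rho+\epsilon I\Big)
\le\sum_i\mu_iQ\big(\Gamma(y_i),y_i^*y_i+\epsilon I\big)
=\sum_i\mu_i\big\|\Omega\big(y_i(y_i^*y_i+\epsilon I)^{-\theta}y_i^*\big)\big\|_p^p .
\]
The last argument of $\Omega$ lies between $0$ and $(y_iy_i^*)^{1/q}$, so its
$q$-norm is at most $1$. The right side is therefore at most $\qp\Omega^p$.
Letting $\epsilon\to0$ proves the lemma.

\subsection{Proof of Theorem \ref{T1}}
We may assume $1<q\le t\le p<\infty$. After adding $\epsilon\tr(\cdot)I$ to
$\Phi$ and rescaling, we may also assume that $\|\Phi\|_{t\to t}=1$, and that
$\Phi$ and $\Phi^*$ send nonzero positive matrices to positive definite ones.

Choose $a\ge0$ with $\|a\|_t=\|\Phi(a)\|_t=1$, and let $b=\Phi(a)>0$. Then
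$\tr\Phi^*(b^{t-1})\,a=1$ and $\|\Phi^*(b^{t-1})\|_{t'}\le1$. The case of
equality in H\"older's inequality gives
\begin{equation}\label{crit}
\Phi(a)=b,\qquad\Phi^*(b^{t-1})=a^{t-1},
\end{equation}
and in particular $a>0$. We use these matrices as interpolation weights, in the
manner of \cite{Bei}. If $L_k$ are Kraus operators for $\Phi$, define for
$0\le\re z\le1$
\[
L_k(z)=b^{(tz-1)/2}L_k\,a^{(1-tz)/2},\qquad
\Phi_z(M)=\sum_kL_k(z)ML_k(z)^* .
\]
The functions $L_k(z)$ are bounded and analytic, and $\Phi_{1/t}=\Phi$. By
(\ref{crit}), $\Phi_z$ is unital when $\re z=0$ and trace preserving when
$\re z=1$.

For positive definite density matrices $\rho$ and $\omega$, consider the Hilbert
space valued function
$F(z)=\big(\omega^{(1-z)/2}(L_k(z)\ot I)\rho^{z/2}\big)_k$. It satisfies
\[
\|F(z)\|^2=\tr\omega^{1-\re z}\,(\Phi_z\ot\id)(\rho^{\re z}),
\]
which equals $1$ on both boundary lines. The three lines theorem and
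(\ref{dual}) give
\begin{equation}\label{uu}
\|\Phi_z\ot\id\|_{u\to u}\le1\quad\text{when }\re z=1/u .
\end{equation}
When $\re z=1/q$, write $\Phi_z\ot\Omega=(\id\ot\Omega)\circ(\Phi_z\ot\id)$.
When $\re z=1/p$, compose in the opposite order. On both lines, (\ref{uu}) and
Lemma \ref{Lid} give $\qp{\Phi_z\ot\Omega}\le\qp\Omega$.

Finally, for $A,B$ as in (\ref{dual}), the quantity
$\tr B(\Phi_z\ot\Omega)(A)$ is the squared norm of the bounded analytic function
$\big(B^{1/2}(L_k(z)\ot K_l)A^{1/2}\big)_{k,l}$. The three lines theorem on the
strip $1/p\le\re z\le1/q$ bounds it by $\qp\Omega$ at $z=1/t$. This proves
Theorem \ref{T1}.

\subsection{Proof of Theorem \ref{T2}}
The case $q\ge p$ is covered by \cite{DJKR}, so let $q<p$ and
$c=\max_ic_{ii}$. Since $H_C(I)\le cI$ and $H_C^*(I)\le cI$, the
$\infty\to\infty$ and $1\to1$ norms of $H_C$ are at most $c$. By interpolation
so is every $t\to t$ norm, and Theorem \ref{T1} gives $\pot{H_C}\le c$. The
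inputs $\kb ii$ show that $\qp{H_C}\ge c$.

\section{Proof of Theorem \ref{T3}}\label{s5}
The idea is to replace a bipartite input by one matrix on the first factor,
which controls all of its conditional states at once.

\begin{lemma}\label{Lhol}
Let $1<q<\infty$, let $A\in\M_d\ot\M_n$ be positive, and put
$a=(\tr_2A^q)^{1/q}$. Then $\|a\|_q=\|A\|_q$, and for every $X\ge0$
\[
\big\|\tr_1[(X\ot I)A]\big\|_q\le\tr Xa .
\]
\end{lemma}

The first claim is immediate. The matrix $\tr_1[(X\ot I)A]$ is positive, so its
$q$-norm is the supremum of $\tr(X\ot Y)A$ over $Y>0$ with $\|Y\|_{q'}=1$. Write
$Y=\sum_j\mu_j^{1/q'}\kb{e_j}{e_j}$ with $\sum_j\mu_j=1$, and let
$V_j=I\ot|e_j\rangle$. The function $x^{1/q}$ is operator concave, so
$V^*M^{1/q}V\le(V^*MV)^{1/q}$ for every $M\ge0$ and isometry $V$
\cite[Chapter V]{Bh}. Using this inequality and then concavity itself,
\[
\tr_2[(I\ot Y)A]=\sum_j\mu_j^{1/q'}V_j^*AV_j
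\le\sum_j\mu_j\big(\mu_j^{-1}V_j^*A^qV_j\big)^{1/q}
\le\Big(\sum_jV_j^*A^qV_j\Big)^{1/q}=a .
\]
Taking the trace against $X$ proves the lemma.

\medskip
Let $\Phi$ have the form (\ref{EB}), let $1<q,p<\infty$, and let $A,B\ge0$. Put
\[
A_k=\tr_1[(X_k\ot I)A],\quad B_k=\tr_1[(R_k\ot I)B],\quad
a=(\tr_2A^q)^{1/q},\quad b=(\tr_2B^{p'})^{1/p'} .
\]
Applying Lemma \ref{Lhol} to $A$ with index $q$ and to $B$ with index $p'$,
\begin{align*}
\tr B(\Phi\ot\Omega)(A)=\sum_k\tr B_k\,\Omega(A_k)
&\le\qp\Omega\sum_k\|B_k\|_{p'}\|A_k\|_q\\
&\le\qp\Omega\sum_k\tr(R_kb)\tr(X_ka)\\
&=\qp\Omega\,\tr b\,\Phi(a)\\
&\le\qp\Omega\,\qp\Phi\,\|B\|_{p'}\|A\|_q .
\end{align*}
Theorem \ref{T3} now follows from (\ref{dual}).

\section{Proof of Theorem \ref{T4}}\label{s6}
For $\lambda\le1/(d+1)$ the channel is EB \cite{HH,HSR}, and Theorem \ref{T3}
applies. So we assume $\lambda\ge0$, and by continuity $1<q<2<p<\infty$.

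For a Hermitian block matrix $M$ let $N_q(M)$ be the real symmetric $d\times d$
matrix with entries $\|M_{ij}\|_q$. The qubit proof in \cite{KingHC} rests on
King's inequality $\|N_q(M)\|_q\le\|M\|_q$ for $M\ge0$ \cite{KingBlock}.
Inequalities of this type can fail when there are more blocks; see \cite{Au08}
and the discussion in \cite{DGOYZ}. We will show that the inequality holds for
every $d$ if $N_q(M)$ is replaced by a matrix $yI+s\kb11$ with the same trace
and the same $2$-norm. These two numbers suffice for the depolarizing channel.

\subsection{A second derivative bound}
For $M>0$ and Hermitian $W$, let $h_M(W)$ be the second derivative of
$\tr(M+xW)^q$ at $x=0$. We use two known facts, both of which also underlie the
argument of Ricard and Xu \cite{RX}. First, the integral representation of
$x^{q-1}$ gives, with a constant $c_q>0$,
\begin{equation}\label{hess}
h_M(W)=c_q\int_0^\infty r^{q-1}\tr\big[(M+r)^{-1}W(M+r)^{-1}W\big]\,dr .
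\end{equation}
Hence $M\le G$ implies $h_M(W)\ge h_G(W)$. Second, Ball, Carlen and Lieb
\cite{BCL} proved that for $1\le q\le2$
\[
\Big(\tfrac12\|X+Y\|_q^q+\tfrac12\|X-Y\|_q^q\Big)^{2/q}
\ge\|X\|_q^2+(q-1)\|Y\|_q^2 .
\]
Taking $X=M$, $Y=xW$ and comparing the terms of order $x^2$ gives
\begin{equation}\label{bcl}
h_M(W)\ge q(q-1)\|M\|_q^{q-2}\|W\|_q^2 .
\end{equation}

\begin{lemma}\label{Lhess}
If $M>0$ and $\|N_q(M)\|_\infty\le\nu$, then for every Hermitian $W$
\[
h_M(W)\ge q(q-1)\,\nu^{q-2}\sum_{i,j}\|W_{ij}\|_q^2 .
\]
\end{lemma}

Write $N=N_q(M)$. By continuity in $\nu$ we may assume $\|N\|_\infty<\nu$. The
vector $v=(\nu I-N)^{-1}(1,\dots,1)^T$ has positive entries, by the Neumann
series, and $(Nv)_i\le\nu v_i$. For any square matrix $Z$ and $c>0$, the
singular value decomposition shows that
\[
\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}\le
\begin{pmatrix}c\,(ZZ^*)^{1/2}&0\\0&c^{-1}(Z^*Z)^{1/2}\end{pmatrix}.
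\]
Apply this with $Z=M_{ij}$ and $c=v_j/v_i$ for each $i<j$, and add. We obtain
\[
M\le G=\sum_i\kb ii\ot G_i,\qquad
G_i=\sum_j\frac{v_j}{v_i}(M_{ij}M_{ij}^*)^{1/2},\qquad
\|G_i\|_q\le\frac{(Nv)_i}{v_i}\le\nu .
\]
Therefore $h_M(W)\ge h_G(W)=\sum_{i,j}h_{ij}$, where by (\ref{hess})
\[
h_{ij}=c_q\int_0^\infty r^{q-1}
\tr\big[(G_i+r)^{-1}W_{ij}(G_j+r)^{-1}W_{ij}^*\big]\,dr .
\]
For each pair $i,j$, including $i=j$, put
\[
\tilde G=\begin{pmatrix}G_i&0\\0&G_j\end{pmatrix},\qquad
\tilde W=\begin{pmatrix}0&W_{ij}\\W_{ij}^*&0\end{pmatrix}.
\]
Then $h_{\tilde G}(\tilde W)=2h_{ij}$, $\|\tilde G\|_q\le2^{1/q}\nu$ and
$\|\tilde W\|_q=2^{1/q}\|W_{ij}\|_q$. Since $q<2$, (\ref{bcl}) yields
$h_{ij}\ge q(q-1)\nu^{q-2}\|W_{ij}\|_q^2$. Summing proves the lemma.

\subsection{A norm compression inequality}
\begin{lemma}\label{Lcomp}
Let $1<q<2$ and let $A\in\M_d\ot\M_n$ be positive definite. There are $y>0$,
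$s\ge0$ and a real symmetric matrix $w$ such that
\[
N_q(A)=yI+w,\qquad\tr w=\|w\|_2=s,\qquad
\big\|\,yI+s\kb11\,\big\|_q\le\|A\|_q .
\]
\end{lemma}

Write $N=N_q(A)$, and define $s\ge0$, $y$ and $w$ by
\[
\Big(1-\frac1d\Big)s^2=\|N\|_2^2-\frac{(\tr N)^2}{d},\qquad
dy+s=\tr N,\qquad w=N-yI .
\]
A direct calculation gives $\tr w=\|w\|_2=s$. A positive block matrix satisfies
$\|A_{ij}\|_q^2\le\|A_{ii}\|_q\|A_{jj}\|_q$. Applied to $A-\epsilon I$, this
shows that $N_{ij}^2<N_{ii}N_{jj}$ for $i\ne j$. Hence $\|N\|_2<\tr N$, which is
equivalent to $y>0$.

We join $A$ to a block diagonal matrix. For $0\le x\le1$ let
\[
A(0)=\sum_i\kb ii\ot\frac{y}{N_{ii}}A_{ii},\qquad W=A-A(0),\qquad
A(x)=A(0)+xW .
\]
Each $A(x)$ is positive definite. Moreover $N_q(A(x))=yI+xw$, whose operator
norm is at most $y+xs$, and $\|W_{ij}\|_q=|w_{ij}|$. The function
$f(x)=\tr A(x)^q$ satisfies
\[
f(0)=dy^q,\qquad f'(0)=qy^{q-1}\sum_iw_{ii}=qy^{q-1}s,
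\]
and by Lemma \ref{Lhess}
\[
f''(x)\ge q(q-1)(y+xs)^{q-2}s^2 .
\]
The function $g(x)=(y+xs)^q+(d-1)y^q$ satisfies all three relations with
equality. Thus $f(1)\ge g(1)$, as claimed.

\subsection{Completion of the proof}
Let $A,B>0$. Apply Lemma \ref{Lcomp} to $A$ with index $q$ and to $B$ with index
$p'$. This gives $N=N_q(A)=yI+w$ and
$\tilde N=N_{p'}(B)=\tilde yI+\tilde w$. Put $a=yI+s\kb11$ and
$b=\tilde yI+\tilde s\kb11$. Then $\tr N=\tr a$ and $\tr\tilde N=\tr b$, while
the Cauchy--Schwarz inequality gives
\[
\tr\tilde NN=dy\tilde y+y\tilde s+\tilde ys+\tr\tilde ww
\le dy\tilde y+y\tilde s+\tilde ys+\tilde ss=\tr ba .
\]
Using H\"older's inequality on each block,
\begin{align*}
\tr B(\Delta_\lambda\ot\Omega)(A)
&=\lambda\sum_{i,j}\tr B_{ji}\Omega(A_{ij})
+\frac{1-\lambda}d\sum_{i,j}\tr B_{ii}\Omega(A_{jj})\\
&\le\qp\Omega\Big(\lambda\tr\tilde NN+\frac{1-\lambda}d\tr\tilde N\,\tr N\Big)\\
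&\le\qp\Omega\,\tr b\,\Delta_\lambda(a).
\end{align*}
Since $\|a\|_q\le\|A\|_q$ and $\|b\|_{p'}\le\|B\|_{p'}$, both assertions of
Theorem \ref{T4} follow.

\section{Proof of Theorems \ref{T5} and \ref{T6}}\label{s7}
\subsection{Proof of Theorem \ref{T5}}
We use a random channel and a maximally entangled input, following
\cite{HW,ASW}. To reach $q>1$ we balance the input and output dimensions against
$q$ and $p$, and reduce the norm to inputs of bounded rank.

Three standard facts about Gaussian variables are needed \cite{DS,Ver}.
\begin{itemize}
\item[(i)] If two centered Gaussian processes satisfy
$\mathbb E(\xi_u-\xi_v)^2\le\mathbb E(\eta_u-\eta_v)^2$ for all $u,v$, then
$\mathbb E\sup\xi\le\mathbb E\sup\eta$ (Sudakov--Fernique).
\item[(ii)] A $1$-Lipschitz function of a standard Gaussian vector has variance
at most $1$.
\item[(iii)] For $r\ge n$, the singular values of an $r\times n$ standard real
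Gaussian matrix lie within $\sqrt n+x$ of $\sqrt r$, except with probability
$2e^{-x^2/2}$.
\end{itemize}

Put $\delta=1/q-1/p$. Fix $k$, and fix an integer $\ell$ with
$32k\ell^{-\delta}\le1$. Let the integer $T$ tend to infinity, and set
\[
n=\lceil Tk^{-1/q'}\rceil,\qquad m=\lceil4Tk^{-1/p}\rceil .
\]
Then $n\le T$, $m\le4T$ and $km\ge4n$. Let $G_1,\dots,G_k$ be independent
$m\times n$ standard real Gaussian matrices, and define
\[
\Psi(A)=\sum_iG_iAG_i^*,\qquad S=\sum_iG_i^*G_i .
\]
Apply (iii) to each $G_i$ and to the $km\times n$ matrix obtained by stacking
them. With probability tending to $1$,
\begin{equation}\label{good}
\max_i\|G_i\|_\infty\le4\sqrt T,\qquad S\ge\frac{km}9\,I .
\end{equation}
We will show that also $\qp\Psi\le65T$ with probability tending to $1$.

\medskip\noindent\emph{Reduction to rank $\ell$.}
Assume (\ref{good}), so that $\|\Psi\|_{t\to t}\le16kT$ for every $t$. Let
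$a,b\ge0$ with $\|a\|_q=\|b\|_{p'}=1$. Write $a=a_0+a_1$, where $a_0$ keeps the
$\ell$ largest eigenvalues. Then $\|a_1\|_\infty\le\ell^{-1/q}$, and so
$\|a_1\|_p\le\ell^{-\delta}$. In the same way $b=b_0+b_1$ with
$\|b_1\|_{q'}\le\ell^{-\delta}$. Therefore
\begin{equation}\label{tail}
\tr b\Psi(a)=\tr b_0\Psi(a_0)+\tr b\Psi(a_1)+\tr b_1\Psi(a_0)
\le\tr b_0\Psi(a_0)+T .
\end{equation}
Write $a_0=Ux^2U^*$ and $b_0=Vy^2V^*$, where $U:\C^\ell\to\C^n$ and
$V:\C^\ell\to\C^m$ are isometries and $x,y\in\M_\ell$ are positive. Then
$\tr b_0\Psi(a_0)=\sum_i\|yV^*G_iUx\|_2^2$. By Hilbert space duality,
\begin{equation}\label{head}
\big(\tr b_0\Psi(a_0)\big)^{1/2}\le\sup_{w\in\mathcal W}F(w),\qquad
F(w)=\sup_{U,V}\re\sum_i\tr(G_iUw_iV^*) .
\end{equation}
Here $U,V$ range over isometries, and $\mathcal W\subset\M_\ell^k$ consists of
the tuples $w_i=xz_iy$ with $\|x\|_{2q}\le1$, $\|y\|_{2p'}\le1$ and
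$\sum_i\|z_i\|_2^2\le1$. This set is compact and does not depend on $T$.

\medskip\noindent\emph{The bound for fixed $w$.}
Let $R=(\sum_iw_iw_i^*)^{1/2}$ and $C=(\sum_iw_i^*w_i)^{1/2}$. Then $\tr R$ is
the trace norm of the block row $x(z_1,\dots,z_k)(I_k\ot y)$, and $\tr C$ is the
trace norm of the corresponding block column. H\"older's inequality, with
$q\le p$ and $p'\le q'$, gives
\[
\tr R\le\|x\|_{2q}\|I_k\ot y\|_{2q'}\le k^{1/(2q')},\qquad
\tr C\le\|I_k\ot x\|_{2p}\|y\|_{2p'}\le k^{1/(2p)} .
\]
The increment of the process in (\ref{head}) between $(U,V)$ and
$(\tilde U,\tilde V)$ has variance at most
\[
\sum_i\|Uw_iV^*-\tilde Uw_i\tilde V^*\|_2^2
\le2\|(U-\tilde U)R\|_2^2+2\|(V-\tilde V)C\|_2^2 .
\]
The right side is the variance of the increment of
$\sqrt2\re\tr(g^*UR)+\sqrt2\re\tr(h^*VC)$, where $g$ and $h$ are $n\times\ell$
and $m\times\ell$ matrices whose entries have independent standard real and
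imaginary parts. Expanding in eigenvectors of $R$ shows that
$\mathbb E\sup_U\re\tr(g^*UR)\le\sqrt{2n}\,\tr R$, and similarly for $C$. By (i),
\[
\mathbb EF(w)\le2\sqrt n\,k^{1/(2q')}+2\sqrt m\,k^{1/(2p)}=(6+o(1))\sqrt T .
\]
Since $\sum_i\|w_i\|_2^2\le1$, the variable $F(w)$ is a $1$-Lipschitz function
of the entries of the $G_i$. By (ii) and Chebyshev's inequality,
$F(w)\le7\sqrt T$ with probability tending to $1$.

\medskip\noindent\emph{The bound for all $w$.}
Choose a finite $\frac14$-net in $\mathcal W$ for the norm $\sum_i\|w_i\|_1$,
independent of $T$. With probability tending to $1$, we have $F\le7\sqrt T$ on
the net and (\ref{good}) holds. In that event $F$ is $4\sqrt T$-Lipschitz in
$w$, so $F\le8\sqrt T$ on $\mathcal W$. Now (\ref{tail}) and (\ref{head}) give
$\qp\Psi\le65T$.

\medskip\noindent\emph{The channel.}
Fix such a realization, and let $\Phi$ be the channel with the real Kraus
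operators $K_i=G_iS^{-1/2}$. By (\ref{good}),
\[
\qp\Phi\le\frac9{km}\qp\Psi\le\frac{585\,T}{km}.
\]
Let $\gamma_n=n^{-1/2}\sum_j|jj\rangle$. As in \cite{HW}, the identity
$\sum_i\tr K_i^*K_i=n$ gives
\[
\qp{\Phi\ot\Phi}\ge
\langle\gamma_m|(\Phi\ot\Phi)(\kb{\gamma_n}{\gamma_n})|\gamma_m\rangle
=\frac1{nm}\sum_{i,j}(\tr K_i^*K_j)^2\ge\frac n{km}.
\]
Consequently
\[
\frac{\qp{\Phi\ot\Phi}}{\qp\Phi^2}\ge\frac{knm}{585^2\,T^2}
\ge\frac{4k^\delta}{585^2}\ge10^{-5}k^\delta .
\]

\subsection{Proof of Theorem \ref{T6}}
Let $0<\epsilon\le1/6$ be a constant, depending only on $q$ and $p$, to be fixed
below. By Theorem \ref{T5} there is a CP map $\Phi$ with $\qp\Phi=\epsilon$ and
$\qp{\Phi\ot\Phi}\ge L$. Regard its domain and range as corners of $\M_D$, and
put $\Lambda=D^{-\delta}\Phi$. For large $D$,
\[
\|\Lambda\|_{q\to p,\tau}=\epsilon,\qquad
\|\Lambda\ot\Lambda\|_{q\to p,\tau}\ge L,\qquad
\|\Lambda\|_{t\to t}\le\epsilon\quad(t=1,2,\infty).
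\]
In particular $\alpha=\Lambda^*(I)$ and $\beta=\Lambda(I)$ lie between $0$ and
$\epsilon I$, and $\tau(\alpha)=\tau(\beta)$. The map
\[
\Theta(X)=\Lambda(X)+\frac{\tau\big((I-\alpha)X\big)}{1-\tau(\beta)}\,(I-\beta)
\]
is then a unital channel, and $\Theta-\Lambda$ is CP. So
$\|\Theta\ot\Theta\|_{q\to p,\tau}\ge L$ by (\ref{dual}). It remains to prove
that $\Theta$ is hypercontractive.

Let $\Theta_0(X)=\Theta(X_0)$, where $X_0=X-\tau(X)I$. Explicitly,
\[
\Theta_0(X)=\Lambda(X_0)-\frac{\tau(\Lambda(X_0))}{1-\tau(\beta)}\,(I-\beta).
\]
Hence the normalized $q\to p$, $1\to1$, $2\to2$ and $\infty\to\infty$ norms of
$\Theta_0$ are at most $6\epsilon$.

For $r>1$ consider the convex function $\phi_r(z)=|1+z|^r-1-rz$. There are
constants $c_1,c_2>0$, depending only on $q$ and $p$, such that
\[
\begin{array}{ll}
\phi_q(z)\ge c_1z^2\quad(|z|\le1),\qquad&\phi_q(z)\ge c_1z^q\quad(z\ge1),\\[3pt]
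\phi_p(2z)\le c_2z^2\quad(|z|\le1),\qquad&
\phi_p(2z)\le c_2(|z|+|z|^p)\quad(z\in\mathbb R).
\end{array}
\]
It suffices to consider $X=I+Z\ge0$ with $\tau(Z)=0$. Then
$\|X\|_{q,\tau}^q=1+E$, where $E=\tau\phi_q(Z)$. Split $Z=Z_1+Z_2$, where $Z_2$
is the spectral part with eigenvalues above $1$. We have
\[
\|Z_1\|_\infty\le1,\qquad\tau(Z_1^2)\le E/c_1,\qquad
\tau(Z_2)\le\tau(Z_2^q)\le E/c_1 .
\]
The Hermitian, traceless matrices $Y_i=\Theta_0(Z_i)$ therefore satisfy
\[
\|Y_1\|_\infty\le1,\quad\tau(Y_1^2)\le\frac{36\epsilon^2E}{c_1},\quad
\tau|Y_2|\le\frac{6\epsilon E}{c_1},\quad
\tau|Y_2|^p\le(6\epsilon)^p\Big(\frac E{c_1}\Big)^{p/q}.
\]
Since $\Theta(X)=I+Y_1+Y_2$ and $Y\mapsto\tau\phi_p(Y)$ is convex,
\[
\|\Theta(X)\|_{p,\tau}^p\le1+\tfrac12\tau\phi_p(2Y_1)+\tfrac12\tau\phi_p(2Y_2)
\le1+c_3\,\epsilon\,(E+E^{p/q}),
\]
where $c_3$ depends only on $q$ and $p$. Choose $\epsilon\le1/(2c_3)$. Both
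$1+E$ and $1+E^{p/q}$ are at most $(1+E)^{p/q}$, so the right side is at most
$\|X\|_{q,\tau}^p$. This proves Theorem \ref{T6}.

\section{Discussion}\label{s8}
Theorem \ref{T5} and \cite{DJKR} together determine exactly the indices at which
output purity is always multiplicative. Theorems \ref{T2} and \ref{T3} show that
Hadamard and entanglement breaking maps produce no violation at any indices,
whatever the partner. Theorem \ref{T6} shows that tensorization results such as
Theorem \ref{T4} must use more about a channel than its being unital and
hypercontractive.

\medskip
Several questions remain. We have not proved Theorem \ref{T4} for $1<q<p<2$ or
$2<q<p<\infty$, except when $\lambda\le1/(d+1)$ or $\lambda=1$. The obstacle is
that Lemma \ref{Lcomp} requires both $q$ and $p'$ to be at most $2$. Our
argument also does not cover depolarization towards a state other than $I/d$,
which is treated approximately in \cite{DGOYZ}. Finally, King's question whether
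the supremum defining $\pot\Phi$ is attained in finite dimension is not resolved
here.

\end{document}
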